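\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}

\begin{document}

\title{A framework of mock modular Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
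Griffin, Ono and Warnaar placed the Rogers--Ramanujan identities in a
doubly-infinite family, in which a sum of Hall--Littlewood polynomials
equals a modular infinite product. We construct a corresponding family for
Ramanujan's mock theta functions. For all $m,n\geq 1$ and $a\in\{1,2\}$ we
prove that
\[
\sum_{\la_1\leq 2m} q^{a\abs{\la}/2}\,w_{\la}\,P_{\la}(1,q,q^2,\dots;q^n)
=\textup{``infinite product''}\times\textup{``Appell--Lerch sums''},
\]
where $w_{\la}$ is a product of Rogers--Szeg\H{o} polynomials containing a
free parameter. The first member is the generating function for Dyson's
rank. When the parameter is a root of unity, the series are mixed mock
modular forms of weight $1/2$. More generally, we obtain identities with two
independent bases and any number of parameters, governed by the affine Lie
superalgebras $\osp(2r|2m)^{(1)}$. The method also gives a Hall--Littlewood
formula for characters of $\D_n^{(1)}$.
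\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan series
\begin{equation}\label{RR}
\sum_{k=0}^{\infty}\frac{q^{k(k+\sigma)}}{(q;q)_k}
=\frac{1}{(q^{1+\sigma},q^{4-\sigma};q^5)_{\infty}}\qquad(\sigma=0,1)
\end{equation}
have a close relative in the generating function for Dyson's rank of a
partition,
\begin{equation}\label{rank}
\mathcal R(x;q):=\sum_{k=0}^{\infty}\frac{q^{k^2}}{(qx,q/x;q)_k}.
\end{equation}
Here $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$, and several arguments indicate a
product. Up to a power of $q$, the series \eqref{RR} are modular. By
contrast, $\mathcal R(-1;q)$ is Ramanujan's mock theta function $f(q)$.
Following the work of Zwegers \cite{Zwegers}, Bringmann and Ono \cite{BO10}
showed that \eqref{rank} is mock modular at every root of unity $x\neq1$.

Griffin, Ono and Warnaar \cite{GOW} found a Lie-theoretic framework for
\eqref{RR}. To describe it, let $\theta(a;p):=(a,p/a;p)_{\infty}$ and
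\[
\Pi_{m,\sigma}(q,p):=\frac{(p;p)_{\infty}^m}{(q;q)_{\infty}^m}
\prod_{i=1}^m\theta(q^{2i-\sigma};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j-\sigma};p).
\]
Their identities are the cases $t=q^n$ of
\begin{equation}\label{GOW}
\sum_{\la_1\leq m}q^{(\sigma+1)\abs{\la}}P_{2\la}(1,q,q^2,\dots;t)
=\Pi_{m,\sigma}(q,tq^{2m+2}),
\end{equation}
where $\la$ runs over partitions and $P_{\la}$ is a Hall--Littlewood
polynomial. For these values of $t$ the product is a specialized character
of an affine Lie algebra. Rains and Warnaar \cite{RW} added further affine
types. Warnaar \cite{W26} then showed that $t$ may be left free, and the
determinant formulas he conjectured in this connection were proved by
Fischer, Gangl, Guti\'errez and Kumari \cite{FGGK}.

Mock theta functions also have a home in Lie theory. Kac and Wakimoto
\cite{KW94,KW01} discovered that Appell--Lerch sums occur in the characters
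of affine Lie \emph{super}algebras (see also \cite{BO09,GK}). Moreover, the
Bailey chain produces families of multiple series with mock modular
behavior, in the way that it produces the Andrews--Gordon identities
(see \cite{Garvan,LO}). It is therefore natural to ask whether \eqref{rank}
belongs to a framework like \eqref{GOW}, with arbitrary rank and arbitrary
level. We show that it does.

We need some notation. Throughout, $q=e^{2\pi i\tau}$ and
$t=e^{2\pi i\tau'}$ with $\tau,\tau'$ in the upper half-plane, which fixes
all fractional powers, and $\sigma\in\{0,1\}$. Sums over partitions are
taken in order of increasing size. We write $m_i(\la)$ for the number of
parts of $\la$ equal to $i$. For $\la_1\leq 2m$ let
\begin{equation}\label{weight}
w_{\la}(a,b):=\prod_{i=1}^{m}H_{m_{2i-1}(\la)}(a,b)
\prod_{i=1}^{m-1}H_{m_{2i}(\la)}(1,ab),\qquad
H_j(a,b):=\sum_{k=0}^j\qbin{j}{k}_t a^kb^{j-k}.
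\end{equation}
The $H_j$ are the \emph{Rogers--Szeg\H{o} polynomials}. Since $w_{\la}(0,0)$
is $1$ if all parts of $\la$ are even and $0$ otherwise, \eqref{GOW}
concerns the point $(a,b)=(0,0)$. We study the entire curve $ab=t$, and for
$\abs{x}=1$ we define
\[
R_{m,\sigma}(x;q,t):=\sum_{\la_1\leq 2m}q^{(\sigma+1)\abs{\la}/2}\,
w_{\la}(t^{1/2}x,t^{1/2}/x)\,P_{\la}(1,q,q^2,\dots;t).
\]
Finally, $\CT$ denotes the constant term on the unit torus,
$\vartheta(z):=\sum_{k\in\Z}q^{k^2/2}z^k$, and
\begin{equation}\label{phi}
\phi(u;x):=\frac{\vartheta(x/u)}{\prod_{s\in S}\theta(p^{1/2}q^su;p)},
\qquad S:=\{\pm(l-\sigma/2):\ 1\leq l\leq m\}.
\end{equation}

\begin{theorem}[Mock Rogers--Ramanujan identities]\label{Thm1}
If $m$ is a positive integer and $p:=tq^{2m}$, then
\[
R_{m,\sigma}(x;q,t)=(p;p)_{\infty}\,\Pi_{m,\sigma}(q,p)\cdot\CT_u\phi(u;x).
\]
\end{theorem}

\begin{remarks}
(1) We shall see in Section~\ref{Sec_Ex} that
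$R_{1,0}(x;q,q)=(-qx,-q/x;q)_{\infty}\,\mathcal R(-x;q)$.
Thus \eqref{rank} occupies the place in Theorem~\ref{Thm1} that \eqref{RR}
occupies in \eqref{GOW}.

\noindent
(2) For $t=q^n$, the formula for $P_{\la}(1,q,q^2,\dots;q^n)$ recalled in
\cite[Section 2]{GOW} turns the left side into a $q$-hypergeometric multiple
series with nonnegative coefficients. For $n\geq3$, the factor
$\Pi_{m,\sigma}$ on the right is the series \eqref{GOW} with $t=q^{n-2}$.

\noindent
(3) The idea of writing mock theta functions as constant terms of theta
quotients goes back to Andrews \cite{Andrews}.
\end{remarks}

Next we determine the modular properties of these series. We use the
\emph{Appell--Lerch sum}
\[
\mu(y;Q):=\frac{1}{J(Q)}\sum_{k\in\Z}\frac{Q^{k(k+1)/2}}{1-Q^ky},
\qquad J(Q):=\sum_{k\in\Z}Q^{k(k+1)/2}.
\]
By a \emph{mixed mock modular form of weight $1/2$} we mean a finite sum
$\sum f_j\mu_j$, where the $f_j$ are weakly holomorphic modular functions
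and the $\mu_j$ are mock modular forms of weight $1/2$ (see \cite{Zagier}).
If $\mu_j$ has shadow $g_j$, then we call $\sum f_j\overline{g_j}$ the
\emph{shadow} of this sum.

\begin{theorem}\label{Thm2}
Let $m$ and $n$ be positive integers, and put $\kappa:=2m+n$, $p:=q^{\kappa}$
and $Q:=q^{n\kappa}$. Then the following hold.
\begin{enumerate}
\item For $\abs{x}=1$ we have
\begin{equation}\label{AL}
\frac{R_{m,\sigma}(x;q,q^n)}{(p;p)_{\infty}\Pi_{m,\sigma}(q,p)}
=\sum_{s\in S}c_s\,\mu(x^{\kappa}q^{-ns};Q)
+\frac{1}{nJ(Q)}\sum_{\omega^n=x^{\kappa}}
\frac{\vartheta(xq^{-\kappa/2}/\omega)}{\prod_{s\in S}\theta(q^s/\omega;p)},
\end{equation}
where
\[
c_s:=\frac{\vartheta(xq^{-s-\kappa/2})}
{(p;p)_{\infty}^2\prod_{s'\in S\setminus\{s\}}\theta(q^{s'-s};p)}.
\]
\item If $x$ is a root of unity, then \eqref{AL} expresses
$q^{e}R_{m,\sigma}(x;q,q^n)$ as a mixed mock modular form of weight $1/2$,
where
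\[
e:=\frac{1}{4m\kappa}\sum_{l=1}^m(nl+m\sigma)^2-\frac{m}{24}.
\]
\item If in addition $x^{2\kappa}\neq1$, then its shadow is not zero.
\end{enumerate}
\end{theorem}

Identity \eqref{GOW} and Theorem~\ref{Thm1} are the first two layers of a
larger family. For alphabets $X$ and $Y$, the \emph{supersymmetric
Hall--Littlewood function} $P_{\la}(X/Y;t)$ is the image of $P_{\la}$ under
the substitution of power sums
\[
p_k\longmapsto p_k(X)+(-1)^{k-1}p_k(Y).
\]
We let $x^{\pm}:=\{x_1,x_1^{-1},x_2,x_2^{-1},\dots\}$,
$\theta(ab^{\pm};t):=\theta(ab,a/b;t)$, and
\begin{gather*}
\widehat{Y}:=\{t^{j-1/2}y:\ y\in Y,\ j\geq1\},\qquad
X_{\sigma}:=\{q^{j+(\sigma+1)/2}:\ j\geq0\},\\
D(x;t):=\prod_{a<b}x_a^{-1}\theta(x_ax_b^{\pm};t).
\end{gather*}

\begin{theorem}[$\osp(2r|2m)^{(1)}$ Rogers--Ramanujan identities]\label{Thm3}
Let $0\leq r\leq m$ and $p:=tq^{2(m-r+1)}$, and suppose that
$\abs{t}<\abs{q}^{2r-2}$. If $\abs{x_1}=\dots=\abs{x_r}=1$, then
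\begin{multline*}
D(x;t)\sum_{\la_1\leq m}P_{2\la}\big(X_{\sigma}/\widehat{x^{\pm}};t\big)\\
=q^{-\frac{r(r-1)(2r-1)}{12}}\,\frac{(p;p)_{\infty}^r}{(t;t)_{\infty}^r}\,
\Pi_{m,\sigma}(q,p)\cdot
\CT_{u_1,\dots,u_r}\Big[D(u;p)\prod_{a=1}^r\phi(u_a;x_a)\Big].
\end{multline*}
\end{theorem}

\begin{remark}
The case $r=0$ is \eqref{GOW}, and the case $r=1$ is equivalent to
Theorem~\ref{Thm1}. For $t=q^n$ and general $r$, the constant term is an
$r\times r$ determinant whose entries have the same form as \eqref{AL}
(see the end of Section~\ref{Sec_Mock}).
\end{remark}

Behind \eqref{GOW} lie the unspecialized character formulas of Bartlett and
Warnaar \cite{BW}. We extend their $\C_n^{(1)}$ formula as well.
For $z=(z_1,\dots,z_M)$ and $y=(y_1,\dots,y_r)$, let
\begin{align*}
W(z)&:=(t;t)_{\infty}^M\prod_{i}z_i^{-1}\theta(z_i^2;t)
\prod_{i<j}z_j^{-1}\theta(z_jz_i^{\pm};t),\\
W(z\,|\,y)&:=\frac{(t;t)_{\infty}^r\,W(z)\,D(y;t)}
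{\prod_{i,a}y_a^{-1}\theta(y_az_i^{\pm};t)}.
\end{align*}
These are the denominator of $\C_M^{(1)}$ and the superdenominator of
$\osp(2r|2M)^{(1)}$. For a positive integer $h$, we also let
\begin{align*}
\Theta_{j}(z)&:=\sum_{k\in\Z}t^{hk^2+jk}\big(z^{-2hk-j}-z^{2hk+j}\big),\\
A(z,y)&:=y^h\sum_{k\in\Z}t^{hk(k+1)}
\bigg(\frac{z^{-h(2k+1)}}{1-t^ky/z}-\frac{z^{h(2k+1)}}{1-t^kyz}\bigg).
\end{align*}

\begin{theorem}\label{Thm4}
Let $m\geq1$, $0\leq r\leq n$ and $h:=m+n-r+1$. For generic
$\xi_1,\dots,\xi_n$ and $x_1,\dots,x_r$ on the unit circle, put
$v_i:=-t^{1/2}\xi_i$ and $y_a:=t^{1/2}x_a$. Then
\begin{multline*}
\sum_{\la_1\leq m}P_{2\la}\big(\widehat{\xi^{\pm}}/\widehat{x^{\pm}};t\big)
=\frac{(v_1\cdots v_n)^m}{(y_1\cdots y_r)^m\,W(v\,|\,y)}\\
\times\det_{1\leq i\leq n}\big(\Theta_{m+1}(v_i),\dots,\Theta_{h-1}(v_i),
A(v_i,y_1),\dots,A(v_i,y_r)\big).
\end{multline*}
\end{theorem}

In a note added to \cite{GOW}, the authors point out that $\D_n^{(1)}$ is
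not reached by the Hall--Littlewood method. Supersymmetric alphabets do
reach it. Let $\chi_{\La}(v;t)$ be the character of the integrable
$\D_n^{(1)}$-module of highest weight $\La$, written in the variables
$v_i=e^{\epsilon_i}$ and $t=e^{-\delta}$ and normalized to begin with $t^0$.

\begin{theorem}[$\D_n^{(1)}$ character formula]\label{Thm5}
If $m\geq1$, $n\geq4$ and $v_i:=-t^{1/2}\xi_i$, then
\begin{multline*}
\sum_{\la}\bigg(\prod_{i=1}^{2m-1}(t;t^2)_{m_i(\la)/2}\bigg)
P_{\la}\big(\widehat{\xi^{\pm}}/\widehat{\{1,-1\}};t\big)\\
=(-t;t)_{\infty}\,(v_1\cdots v_n)^m
\big(\chi_{2m\La_{n-1}}(v;t)+\chi_{2m\La_n}(v;t)\big),
\end{multline*}
where the sum is over $\la$ such that $\la_1\leq2m$ and $m_i(\la)$ is even
for all $i<2m$.
\end{theorem}

\begin{remarks}
(1) The right side of Theorem~\ref{Thm4} has the shape of the Kac--Wakimoto
formula \cite{KW94,GK} for the vacuum module of $\osp(2r|2n)^{(1)}$ at level
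$m$. We neither use nor prove an identification with that character.

\noindent
(2) Theorem~\ref{Thm5} is limited to even levels, and it gives the sum of two
characters exchanged by a diagram automorphism. We obtain nothing for the
exceptional affine Lie algebras, which are the other case raised in that
note.
\end{remarks}

The plan of the paper is as follows. Section~\ref{Sec_HL} converts the sum
sides into constant terms, by means of an integral of Rains and Warnaar.
In Section~\ref{Sec_Det} we write the superdenominator as a determinant, and
we deduce a quadratic relation among the exponents in its expansion. This
relation is responsible for the passage from the base $t$ to the base $p$
in Theorems~\ref{Thm1} and \ref{Thm3}, which we prove in
Section~\ref{Sec_Pf}. Theorems~\ref{Thm4} and \ref{Thm5} are proved in
Section~\ref{Sec_Char}, and Theorem~\ref{Thm2} in Section~\ref{Sec_Mock}.
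Section~\ref{Sec_Ex} contains examples.

\section{The Hall--Littlewood polynomials}\label{Sec_HL}

We follow \cite{Mac95} for the Macdonald polynomials $P_{\la}(X;q,t)$ and the
Hall--Littlewood polynomials $P_{\la}(X;t)=P_{\la}(X;0,t)$. For
$z=(z_1,\dots,z_m)$ and $\abs{a},\abs{b}<1$, consider the density
\[
\Delta(z;a,b):=\frac{(ab;t)_{\infty}(t;t)_{\infty}^m}{2^mm!}
\prod_{i=1}^m\frac{(z_i^{\pm2};t)_{\infty}}{(az_i^{\pm},bz_i^{\pm};t)_{\infty}}
\prod_{1\leq i<j\leq m}(z_i^{\pm}z_j^{\pm};t)_{\infty},
\]
in which each $\pm$ stands for a product over both signs. This is a
degenerate Koornwinder density, and its constant term is $1$ by Gustafson's
integral \cite{Gustafson}. The following evaluation is our only substantial
input from the theory of symmetric functions.

\begin{proposition}[{Rains and Warnaar \cite[Section 3.2]{RW}}]\label{PropRW}
If $\la_1\leq2m$, then
\[
\CT_z\big[\Delta(z;a,b)\,P_{\la'}(z^{\pm};t,0)\big]=w_{\la}(a,b).
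\]
\end{proposition}

Let $X$ and $Y$ be absolutely summable alphabets, with $\abs{\eta}<1$ for all
$\eta\in Y$, and put
\[
E(z):=\frac{\prod_{\xi\in X}(1+\xi z)(1+\xi/z)}
{\prod_{\eta\in Y}(1-\eta z)(1-\eta/z)}.
\]

\begin{lemma}\label{LemCT}
With this notation,
\begin{equation}\label{CTab}
\sum_{\la_1\leq2m}w_{\la}(a,b)P_{\la}(X/Y;t)
=\CT_z\Big[\Delta(z;a,b)\prod_{i=1}^mE(z_i)\Big].
\end{equation}
In particular,
\begin{equation}\label{CT0}
\sum_{\la_1\leq m}P_{2\la}(X/Y;t)=\frac{1}{2^mm!}
\CT_z\Big[\det_{1\leq i,j\leq m}\big(z_i^j-z_i^{-j}\big)\,W(z)
\prod_{i=1}^mE(z_i)\Big].
\end{equation}
\end{lemma}

\begin{proof}
The dual Cauchy identity \cite[VI, (5.4)]{Mac95} holds in the ring of
symmetric functions, and so it gives
\[
\sum_{\la_1\leq2m}P_{\la}(X/Y;t)P_{\la'}(z^{\pm};t,0)=\prod_{i=1}^mE(z_i)
\]
degree by degree. If $X$ and $Y$ are both scaled by $c$, then the right side
is holomorphic in a neighborhood of $\abs{c}\leq1$, for all $z$ on the
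torus. Hence the series converges uniformly on the torus, and
Proposition~\ref{PropRW} yields \eqref{CTab}.

For \eqref{CT0} we take $a=b=0$. We apply
$(y,1/y;t)_{\infty}=(1-1/y)\theta(y;t)$ to $y=z_i^2$ and to
$y=z_jz_i^{\pm1}$ with $i<j$, and then we use the Weyl denominator formula
\[
\det\big(z_i^j-z_i^{-j}\big)=\prod_iz_i(1-z_i^{-2})
\prod_{i<j}z_j(1-z_i/z_j)(1-1/z_iz_j).\qedhere
\]
\end{proof}

The alphabets in our theorems contribute theta functions to $E$, because
\begin{equation}\label{hat}
\prod_{\eta\in\widehat{\{x,1/x\}}}(1-\eta z)(1-\eta/z)
=(t^{1/2}xz^{\pm},t^{1/2}x^{-1}z^{\pm};t)_{\infty}
=\theta(t^{1/2}xz^{\pm};t).
\end{equation}
The middle expression is also the denominator of
$\Delta(z;t^{1/2}x,t^{1/2}/x)$. Two applications of \eqref{CTab}, together
with the homogeneity of $P_{\la}$, therefore show that
\begin{equation}\label{Rsuper}
R_{m,\sigma}(x;q,t)=(t;t)_{\infty}
\sum_{\la_1\leq m}P_{2\la}\big(X_{\sigma}/\widehat{\{x,1/x\}};t\big).
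\end{equation}

\section{The orthosymplectic superdenominator}\label{Sec_Det}

The next result is a determinant form of the denominator identity for
$\osp(2r|2M)^{(1)}$, which is due to Kac and Wakimoto \cite{KW94} and
Gorelik \cite{Gorelik}. Since our particular choice of Appell--Lerch sums
will matter, we give a proof.

\begin{proposition}\label{PropDet}
If $0\leq r\leq M$ and $h=M-r+1$, then
\[
W(z\,|\,y)=\det_{1\leq i\leq M}\big(\Theta_1(z_i),\dots,\Theta_{h-1}(z_i),
A(z_i,y_1),\dots,A(z_i,y_r)\big).
\]
\end{proposition}

\begin{proof}
For $r=0$ this is the $\C_M^{(1)}$ Macdonald identity \cite{Mac72}, written
as a determinant as in \cite{RS}. We fix $h$ and use induction on $r$. We
may assume that $y$ is generic.

Let $\mathcal V$ be the space of meromorphic functions $f$ on $\mathbb C^*$
such that
\[
f(1/z)=-f(z),\qquad f(tz)=t^{-h}z^{-2h}f(z),
\]
and such that $g(z):=f(z)\prod_a\theta(y_az^{\pm};t)$ is holomorphic. With
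$N:=M+1$, the Laurent coefficients of $g$ satisfy $g_{-k}=-g_k$ and
$g_{k+2N}=t^{k+N}g_k$. It follows that $g_0=g_N=0$ and that $g$ is determined
by $g_1,\dots,g_M$. Hence $\dim\mathcal V\leq M$.

A shift of the summation index shows that $\Theta_j$ and $A(\,\cdot\,,y_a)$
lie in $\mathcal V$. The relations
$\theta(tz;t)=\theta(1/z;t)=-z^{-1}\theta(z;t)$ show that $W(z\,|\,y)$ lies
in $\mathcal V$ as a function of each $z_i$, and that it is alternating in
$z_1,\dots,z_M$. Both sides thus belong to $\bigwedge^M\mathcal V$, so their
ratio does not depend on $z$.

To find the ratio, multiply by $1-y_r/z_M$ and let $z_M\to y_r$. On the
right, only the corner entry $A(z_M,y_r)$ has a pole, and it contributes the
limit $1$. On the left, $\theta(y_r/z_M;t)/(1-y_r/z_M)$ tends to
$(t;t)_{\infty}^2$, and all other factors containing $z_M$ or $y_r$ cancel in
pairs. What remains are the two sides of the identity for $(M-1,r-1)$, and
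so the ratio is $1$.
\end{proof}

If $\abs{t}<\abs{y}<1$ and $\abs{z}=1$, then geometric series give
\begin{equation}\label{Aexp}
A(z,y)=\bigg(\sum_{k\geq0,\ j\geq h}-\sum_{k<0,\ j<h}\bigg)
t^{hk^2+jk}y^j\big(z^{-2hk-j}-z^{2hk+j}\big).
\end{equation}
We record two features of this expansion. First, it contains no power $z^l$
with $\abs{l}<h$. Second, here and in $\Theta_j$, the exponent of $t$ is
$(l^2-j^2)/4h$, where $l$ is the exponent of $z$.

Now take $M=m$, and define
\begin{equation}\label{F}
F(z,x;t):=\frac{(t;t)_{\infty}^r\,W(z)\,D(x;t)}
{\prod_{i,a}\theta(t^{1/2}x_az_i^{\pm};t)}
=\sum_{\alpha\in\Z^m}\sum_{\beta\in\Z^r}\sum_{d\in\frac12\Z}
C_{\alpha,\beta,d}\,z^{\alpha}x^{\beta}t^d.
\end{equation}
The integers $C_{\alpha,\beta,d}$ are obtained by expanding in powers of
$t^{1/2}$. The series converges absolutely provided that $\abs{t}<1$ and
\begin{equation}\label{domain}
\abs{t^{1/2}x_a^{\pm1}z_i^{\pm1}}<1\quad\text{for all $a$ and $i$ and all
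choices of signs}.
\end{equation}
Let $\rho:=(1,2,\dots,m)$ and $\gamma:=(r-1,\dots,1,0)$, and let
$\norm{\cdot}$ be the Euclidean norm.

\begin{lemma}\label{LemCas}
If $h=m-r+1\geq1$ and $C_{\alpha,\beta,d}\neq0$, then
\[
\norm{\alpha}^2-\norm{\rho}^2=4hd+\norm{\beta}^2-\norm{\gamma}^2.
\]
\end{lemma}

\begin{proof}
Since $\theta(tx_ax_b;t)=-(x_ax_b)^{-1}\theta(x_ax_b;t)$, the function
$W(z\,|\,t^{1/2}x)$ equals $(x_1\cdots x_r)^hF(z,x;t)$ up to a sign and a
fixed power of $t$. By \eqref{Aexp}, every term of $x^{-h}A(z,t^{1/2}x)$ has
the form
\[
\pm z^lx^{b}t^{(l^2-b^2+h^2)/4h},\qquad b=j-h.
\]
Proposition~\ref{PropDet} now shows that
$4hd-\norm{\alpha}^2+\norm{\beta}^2$ takes the same value on all monomials of
$F$. We read off this value from the monomial $z^{-\rho}x^{-\gamma}t^0$,
whose coefficient is $1$.
\end{proof}

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm3}}\label{Sec_Pf}

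The geometric progression $X_{\sigma}$ introduces a theta function in the
base $q$, which multiplies the coefficient of $z^{\alpha}$ by a Gaussian. By
Lemma~\ref{LemCas}, this Gaussian can be exchanged for a change of base and
a Gaussian in $\beta$. For affine Lie algebras, where $\beta$ is absent, this
use of the Casimir relation is classical; compare \cite{KW90}.

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Denote the left side by $L$. By \eqref{CT0}, \eqref{hat} and \eqref{F}, we
have
\[
(t;t)_{\infty}^rL=\frac{1}{2^mm!}\CT_z\Big[\det\big(z_i^j-z_i^{-j}\big)
F(z,x;t)\prod_{i=1}^m(-q^{(\sigma+1)/2}z_i^{\pm};q)_{\infty}\Big].
\]
Put $\rho_{\sigma}:=(1-\sigma/2,\dots,m-\sigma/2)$. Column operations and the
Jacobi triple product identity give
\begin{gather*}
\det\big(z_i^j-z_i^{-j}\big)=\det\big(z_i^{j-\sigma/2}-z_i^{\sigma/2-j}\big)
\prod_{i=1}^m\big(z_i^{1/2}+z_i^{-1/2}\big)^{\sigma},\\
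(q;q)_{\infty}\big(z^{1/2}+z^{-1/2}\big)^{\sigma}
(-q^{(\sigma+1)/2}z^{\pm};q)_{\infty}
=\sum_{k\in\Z+\sigma/2}q^{k^2/2-\sigma/8}z^k.
\end{gather*}
The last series is invariant under $z\mapsto1/z$, while $F$ is
anti-invariant under signed permutations of the $z_i$. Hence each of the
$2^mm!$ terms of the new determinant makes the same contribution as
$z^{\rho_{\sigma}}$. We obtain
\begin{equation}\label{gauss}
(q;q)_{\infty}^m(t;t)_{\infty}^rL=\sum_{\alpha,\beta,d}C_{\alpha,\beta,d}\,
x^{\beta}t^dq^{\frac12\norm{\alpha+\rho_{\sigma}}^2-\frac{m\sigma}{8}}.
\end{equation}
Since $m\sigma/4=\norm{\rho-\rho_{\sigma}}^2$, Lemma~\ref{LemCas} shows that
the exponent of $q$ equals
\[
\tfrac12\big(\norm{\alpha}^2-\norm{\rho}^2\big)+(\alpha+\rho)\cdot\rho_{\sigma}
=2hd+\tfrac12\big(\norm{\beta}^2-\norm{\gamma}^2\big)
+(\alpha+\rho)\cdot\rho_{\sigma}.
\]
Let $\zeta_i:=q^{i-\sigma/2}$ and recall that $p=tq^{2h}$. Then the right side
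of \eqref{gauss} is
\[
q^{-\frac12\norm{\gamma}^2}\zeta^{\rho}\sum_{\alpha,\beta,d}
C_{\alpha,\beta,d}\,\zeta^{\alpha}p^d\,q^{\frac12\norm{\beta}^2}x^{\beta}
=q^{-\frac12\norm{\gamma}^2}\zeta^{\rho}\,
\CT_u\Big[F(\zeta,u;p)\prod_{a=1}^r\vartheta(x_a/u_a)\Big].
\]
The resummation is allowed because $\abs{t}<\abs{q}^{2r-2}$ means that
$\abs{p}^{1/2}<\abs{q}^m$, so that $(\zeta,u,p)$ satisfies \eqref{domain} for
$u$ on the torus. Finally, by definition,
\[
\zeta^{\rho}F(\zeta,u;p)=(q;q)_{\infty}^m\,\Pi_{m,\sigma}(q,p)\,
\frac{(p;p)_{\infty}^r\,D(u;p)}{\prod_a\prod_{s\in S}\theta(p^{1/2}q^su_a;p)},
\]
and $\norm{\gamma}^2=r(r-1)(2r-1)/6$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Take $r=1$ in Theorem~\ref{Thm3}, and apply \eqref{Rsuper}.
\end{proof}

\section{Proof of Theorems~\ref{Thm4} and \ref{Thm5}}\label{Sec_Char}

Here we absorb the factors $E(z_i)$ into a denominator of larger rank. This
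is an elliptic version of the argument behind the formulas of Christoffel and
Uvarov \cite{Uvarov} for orthogonal polynomials.

\begin{proof}[Proof of Theorem~\ref{Thm4}]
By \eqref{hat}, we have
$E(z)=\prod_i\theta(v_iz^{\pm};t)/\prod_a\theta(y_az^{\pm};t)$, and therefore
\[
W(z)\prod_{i=1}^mE(z_i)=\frac{(v_1\cdots v_n)^m}{(y_1\cdots y_r)^m}\cdot
\frac{W(z_1,\dots,z_m,v_1,\dots,v_n\,|\,y)}{W(v\,|\,y)}.
\]
By anti-invariance, the determinant in \eqref{CT0} may be replaced by
$2^mm!\,z^{\rho}$. So we must extract the coefficient of $z^{-\rho}$ from the
determinant in Proposition~\ref{PropDet}, with $M=m+n$. We do this row by
row. For $1\leq i\leq m$ we have $i<h$, since $r\leq n$. Hence the
coefficient of $z^{-i}$ in $\Theta_j(z)$ is $\delta_{ij}$ for $1\leq j<h$,
and by \eqref{Aexp} its coefficient in $A(z,y_a)$ is $0$. The first $m$ rows
become rows of the identity matrix, and the complementary minor is the
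stated determinant.
\end{proof}

For $M\geq2$ and $h=M-1$, the $\D_M^{(1)}$ Macdonald identity \cite{Mac72,RS}
reads
\begin{equation}\label{MacD}
W_{\D}(z):=(t;t)_{\infty}^M\prod_{i<j}z_j^{-1}\theta(z_jz_i^{\pm};t)
=\det_{1\leq i,j\leq M}\big(\Theta^+_{j-1}(z_i)\big),
\end{equation}
where $\Theta_j^+(z)$ is the sum of $t^{(l^2-j^2)/4h}z^l$ over the set of
integers $l\equiv\pm j\pmod{2h}$.

\begin{proof}[Proof of Theorem~\ref{Thm5}]
In \eqref{CTab} we let $a=-b$ increase to $1$. The integrand stays bounded on
the torus, because of the factors $1-z_i^{\pm2}$ in the numerator. By Gauss's
evaluation, $H_j(1,-1)$ equals $(t;t^2)_{j/2}$ for even $j$ and $0$ for odd
$j$. This gives the sum side.

On the other side, $(ab;t)_{\infty}$ becomes $2(-t;t)_{\infty}$. The
parameters $a,b$ contribute $1/(z_i^{\pm2};t^2)_{\infty}$, and
$Y=\widehat{\{1,-1\}}$ contributes $1/(tz_i^{\pm2};t^2)_{\infty}$. Together
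they cancel $(z_i^{\pm2};t)_{\infty}$. Moreover,
\[
(t;t)_{\infty}^m\prod_{i<j}(z_i^{\pm}z_j^{\pm};t)_{\infty}
=\tfrac12\det\big(z_i^{j-1}+z_i^{1-j}\big)\,W_{\D}(z).
\]
Arguing as in the previous proof, but with \eqref{MacD} and $h=m+n-1$, we
find that the sum equals
\[
(-t;t)_{\infty}\frac{(v_1\cdots v_n)^m}{W_{\D}(v)}
\CT_z\Big[W_{\D}(z,v)\prod_{i=1}^mz_i^{i-1}\Big]
=(-t;t)_{\infty}\frac{(v_1\cdots v_n)^m}{W_{\D}(v)}
\det_{1\leq i,j\leq n}\big(\Theta^+_{m+j-1}(v_i)\big).
\]
Put $\nu:=(m,m+1,\dots,h)$. The last determinant is
\[
\frac12\sum_{w}\sum_{k\in\Z^n}\sgn(w)\,t^{h\norm{k}^2+\nu\cdot k}\,
v^{w(\nu+2hk)},
\]
where $w$ runs over signed permutations and $\sgn(w)$ is the sign of the
underlying permutation. The factor $1/2$ is present because
$h\equiv-h\pmod{2h}$. The involution $k_n\mapsto-1-k_n$ changes the sign of
the last coordinate of $\nu+2hk$, so we may drop this factor and require
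$k_1+\dots+k_n$ to be even. We now separate the $w$ with an even number of
sign changes from those with an odd number. This gives the Weyl--Kac
numerators of $2m\La_n$ and $2m\La_{n-1}$, while $W_{\D}(v)$ is the
Weyl--Kac denominator.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}\label{Sec_Mock}

\subsection{Appell--Lerch sums}
Fourier coefficients of meromorphic Jacobi forms were studied by Zwegers
\cite[Chapter 3]{Zwegers} and by Dabholkar, Murthy and Zagier \cite{DMZ}. The
following variant of their residue calculation suits our purpose.

\begin{lemma}\label{LemRes}
Let $Q=p^n$, $\abs{\varepsilon}=1$ and $y(u):=Q^{1/2}\varepsilon u^{-n}$.
Suppose that $f$ is meromorphic on $\mathbb C^*$, that $f(pu)=y(pu)f(u)$, and
that the poles of $f$ are simple and avoid the circles $\abs{u}=1$ and
$\abs{u}=\abs{p}^{1/2}$. Then
\[
\CT_uf=\sum_{u_0}\mu(y(u_0);Q)\mathop{\rm Res}_{u=u_0}\frac{f(u)}{u}
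+\frac{1}{nJ(Q)}\sum_{\omega^n=\varepsilon}f(p^{1/2}\omega),
\]
where $u_0$ runs over the poles of $f$ in $\abs{p}<\abs{u}<1$.
\end{lemma}

\begin{proof}
A shift of the summation index gives $\mu(Qy;Q)-y\mu(y;Q)=1$. Therefore
$g(u):=\mu(y(u);Q)f(u)$ satisfies $g(u)-g(pu)=f(u)$. It follows that
$\CT_uf$ is the sum of the residues of $g(u)/u$ in the annulus
$\abs{p}<\abs{u}<1$. On the closure of this annulus we have
$\abs{Q}^{1/2}\leq\abs{y(u)}\leq\abs{Q}^{-1/2}$. So the poles of
$\mu(y(u);Q)$ there are the $n$ solutions $u=p^{1/2}\omega$ of $y(u)=1$, and
at each of them $\mu(y(u);Q)/u$ has residue $1/(nJ(Q))$.
\end{proof}

We also need the powers of $q$ that normalize our building blocks. Let
$\varepsilon$ be a root of unity, let $a$ be rational, and let $N$ be a
positive integer. It is classical that
\begin{equation}\label{norm1}
q^{N/24}(q^N;q^N)_{\infty},\qquad q^{N/8}J(q^N),\qquad
q^{a^2/2}\vartheta(\varepsilon q^a)
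\end{equation}
are modular of weight $1/2$ on congruence subgroups, and that
\begin{equation}\label{norm2}
q^{\frac{(a-N/2)^2}{2N}-\frac{N}{24}}\,\theta(\varepsilon q^a;q^N)
\end{equation}
is modular of weight $0$. If $a\notin N\Z$, then \eqref{norm2} has no zeros
in the upper half-plane, and by \cite[Chapter 1]{Zwegers} the function
\begin{equation}\label{norm3}
q^{-\frac{(a-N/2)^2}{2N}}\,\mu(\varepsilon q^a;q^N)
\end{equation}
is a mock modular form of weight $1/2$. Its shadow is a nonzero multiple of
\begin{equation}\label{shadow}
\sum_{k\in\Z}\Big(k+\frac12+\frac aN\Big)(-\varepsilon)^k
q^{\frac N2\left(k+\frac12+\frac aN\right)^2}.
\end{equation}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
(1) We have $\vartheta(z/p)=p^{-\kappa/2}z^{\kappa}\vartheta(z)$, and so
$\phi(pu;x)=Q^{-1/2}x^{\kappa}u^{-n}\phi(u;x)$. Since $0<\abs{s}<\kappa/2$
for $s\in S$, the poles of $\phi$ in $\abs{p}\leq\abs{u}\leq1$ are simple and
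lie among the points $p^{1/2}q^s$. The residue of $\phi/u$ at $p^{1/2}q^s$ is
$c_s$. Now \eqref{AL} follows from Theorem~\ref{Thm1} and Lemma~\ref{LemRes}
with $\varepsilon=x^{\kappa}$.

(2) We must check that all terms of \eqref{AL} are normalized by the same
power of $q$. For the term indexed by $s$,
\eqref{norm1}--\eqref{norm3} give the exponent
\[
\frac{(s+\kappa/2)^2}{2}-\frac{\kappa}{12}
-\sum_{s'\neq s}\Big(\frac{(s'-s-\kappa/2)^2}{2\kappa}-\frac{\kappa}{24}\Big)
-\frac{n(s+\kappa/2)^2}{2\kappa}.
\]
For the terms indexed by $\omega$, they give
\[
\frac{\kappa^2}{8}-\frac{n\kappa}{8}
-\sum_{s\in S}\Big(\frac{(s-\kappa/2)^2}{2\kappa}-\frac{\kappa}{24}\Big).
\]
Because $S=-S$ and $\kappa=2m+n$, both expressions equal
$m\kappa/12-\norm{\rho_{\sigma}}^2/\kappa$.

The product $\Pi_{m,\sigma}$ contains $m^2$ factors $\theta(q^a;p)$, for
which $\sum a=2\rho\cdot\rho_{\sigma}$ and
$\sum a^2=2(m+1)\norm{\rho_{\sigma}}^2$. Hence the exponent for
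$(p;p)_{\infty}\Pi_{m,\sigma}$ is
\[
\frac{(m+1)\kappa-m}{24}+\frac{m^2\kappa}{12}
+\frac{(m+1)\norm{\rho_{\sigma}}^2}{\kappa}-\rho\cdot\rho_{\sigma}.
\]
Adding the two contributions, we obtain
$\frac{m}{\kappa}\norm{\rho_{\sigma}-\frac{\kappa}{2m}\rho}^2-\frac{m}{24}=e$.
After normalization, $(p;p)_{\infty}\Pi_{m,\sigma}c_s$ is a weakly holomorphic
modular function $f_s$, and the terms indexed by $\omega$ contribute weakly
holomorphic modular forms of weight $1/2$. This proves (2).

(3) The shadow is $\sum_sf_s\overline{g_s}$, where $g_s$ is a nonzero multiple
of \eqref{shadow} with $N=n\kappa$, $a=-ns$ and $\varepsilon=x^{\kappa}$. As
$0<\abs{s}/\kappa<1/2$, the exponents of $q$ in $g_s$ are distinct, and $g_s$
and $g_{s'}$ have no exponent in common unless $s'=\pm s$. The substitution
$k\mapsto-1-k$ shows that $g_{-s}$ is proportional to $g_s$ with
$\varepsilon$ replaced by $\varepsilon^{-1}$. Since $\varepsilon^2\neq1$, we
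conclude that the $2m$ functions $g_s$ are linearly independent. Since
$x\neq-1$, no $f_s$ is identically zero. The $f_s$ are holomorphic and the
$\overline{g_s}$ are antiholomorphic, and so
$\sum_sf_s\overline{g_s}\neq0$.
\end{proof}

\begin{remark}
Let $r\geq2$ and $t=q^n$ in Theorem~\ref{Thm3}, so that $p=q^{\kappa}$ with
$\kappa=2(m-r+1)+n>2m$. By \eqref{MacD} in the base $p$, with $h=r-1$, we
have
\[
(p;p)_{\infty}^r\CT_u\Big[D(u;p)\prod_{a}\phi(u_a;x_a)\Big]
=(-1)^{\binom r2}\det_{1\leq a,j\leq r}
\Big(\CT_u\big[\Theta^+_{j-1}(u)\phi(u;x_a)\big]\Big).
\]
Since $\Theta_j^+(pu)=p^{1-r}u^{2-2r}\Theta_j^+(u)$, Lemma~\ref{LemRes}
evaluates every entry, with $\varepsilon=x_a^{\kappa}$.
\end{remark}

\section{Examples}\label{Sec_Ex}

In this section we abbreviate $(q)_k:=(q;q)_k$.

\begin{example}
Let $t=q$. With $N_i:=\la'_i$, we have \cite[p.~213]{Mac95}
\[
q^{(\sigma+1)\abs{\la}/2}P_{\la}(1,q,q^2,\dots;q)
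=\prod_{i\geq1}\frac{q^{N_i(N_i+\sigma)/2}}{(q)_{N_i-N_{i+1}}}.
\]
For $m=1$ this gives
\begin{equation}\label{triple}
R_{1,\sigma}(x;q,q)=\sum_{N,i,j\geq0}
\frac{x^{i-j}\,q^{N(N+\sigma)+(N+\sigma/2)(i+j)+\binom{i+j+1}{2}}}
{(q)_N(q)_i(q)_j}.
\end{equation}
We claim that
\begin{equation}\label{single}
R_{1,\sigma}(x;q,q)=\sum_{l\geq0}q^{l(l+\sigma)}
(-q^{l+1+\sigma/2}x^{\pm};q)_{\infty}.
\end{equation}
To see this, expand the two infinite products by Euler's identity, with
summation indices $I$ and $J$. Then apply the Durfee rectangle identity
\[
\frac{1}{(q)_I(q)_J}=\sum_{i+k=I,\ j+k=J}\frac{q^{ij}}{(q)_i(q)_j(q)_k}.
\]
With $N=l+k$, the summand becomes that of \eqref{triple}, with $1/(q)_N$
replaced by $q^k/(q)_k$. The claim follows from
$\sum_{k\leq N}q^k/(q)_k=1/(q)_N$.

For $\sigma=0$, \eqref{single} and Theorem~\ref{Thm1} state that
\[
(-qx,-q/x;q)_{\infty}\,\mathcal R(-x;q)=R_{1,0}(x;q,q)
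=(q^3;q^3)_{\infty}\CT_u
\frac{\vartheta(x/u)}{\theta(q^{1/2}u,q^{5/2}u;q^3)}.
\]
In particular, $R_{1,0}(1;q,q)=(-q;q)_{\infty}^2f(q)$.
\end{example}

\begin{example}
The Rogers--Ramanujan products themselves appear for $m=1$ and $n=3$, where
$\kappa=5$. For $\sigma=0$, Theorem~\ref{Thm1} is
\begin{multline*}
\sum_{j,k\geq0}q^{k+2j}\,H_j(x,1/x)\big|_{t=q^3}\,
P_{(2^k,1^j)}(1,q,q^2,\dots;q^3)\\
=\frac{(q^5;q^5)_{\infty}}{(q,q^4;q^5)_{\infty}}
\CT_u\frac{\vartheta(x/u)}{\theta(q^{3/2}u,q^{7/2}u;q^5)}.
\end{multline*}
On both sides, the coefficient of $x^0$ begins
\[
1+q+q^2+2q^3+3q^4+4q^5+6q^6+\cdots.
\]
By Theorem~\ref{Thm2}, the Appell--Lerch sums involved are
$\mu(x^5q^{\pm3};q^{15})$. If $x$ is a root of unity, then the series becomes
a mixed mock modular form upon multiplication by $q^{49/120}$, and its
shadow is nonzero whenever $x^{10}\neq1$.
\end{example}

\end{document}
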